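\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\nn}{{\mathbb N}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\calv}{{\mathcal V}}
\newcommand{\cals}{{\mathcal S}}

\begin{document}

\title{A short proof of the incidence theorem for pseudoplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the {\L}aba--Solymosi
incidence theorem for homogeneous point sets and pseudoplanes in
$\rr^3$. The proof also removes the logarithmic factors from their
bound, and the resulting estimate is sharp.
\end{abstract}

\section{Introduction}\label{intro}

How many curves or surfaces of a given kind can each pass through $k$
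points of an $N$-point set? For lines in the plane, the answer is given
by the Szemer\'edi--Trotter theorem \cite{SzT}. Pach and Sharir \cite{PS}
extended the upper bound to planar curves determined by $r$ of their
points, and Elekes and T\'oth \cite{ET} extended it to suitably
non-degenerate hyperplanes. For evenly distributed points, Solymosi and
Vu \cite{SV} and Solymosi and T\'oth \cite{ST} obtained stronger bounds
for lines and flats in higher dimensions.

{\L}aba and Solymosi \cite{LS} combined these directions in an incidence
theorem for a general class of surfaces in $\rr^3$. Their bound contains
logarithmic factors, and they asked whether these could be removed.
The aim of this note is to give a simpler proof of their theorem, which
at the same time answers this question affirmatively. We begin with the
definitions.

\begin{definition}\label{def-homogeneous}
(cf. \cite{SV}, \cite{LS})
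A set $P$ of $N$ points in the interior of $Q=[0,a]^3$ is
{\em homogeneous} if $a^3=\Theta(N)$ and no unit cube contains more than
$O(1)$ of its points.\footnote{All constants may depend on $r$ and on
the constants implicit in Definitions
\ref{def-homogeneous}--\ref{def-pseudoplanes}, but on nothing else.}
\end{definition}

A set is {\em $k$-rich} if at least $k$ points of $P$ belong to it. The
{\em $t$-grid} of a cube is its subdivision into $t^3$ congruent cubes.
The {\em dyadic subcubes} of $Q$ are the cubes of its $2^i$-grids,
$i\geq 0$.

\begin{definition}\label{def-pseudolines}
(cf. \cite{PS}, \cite{LS})
A collection $\calv$ of subsets of $\rr^3$ is a {\em type $r$ family of
pseudolines} if:

\smallskip
(i) {\em (rectifiability)} for every $t\in\nn$ and every dyadic subcube
$Q'$ of $Q$, each $V\in\calv$ meets $O(t)$ cubes of the $t$-grid of $Q'$;

\smallskip
(ii) {\em (type $r$)} two different members of $\calv$ have fewer than
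$r$ points in common.
\end{definition}

\begin{definition}\label{def-pseudoplanes}
(cf. \cite{LS})
A collection $\cals$ of subsets of $\rr^3$ is a {\em type $r$ family of
pseudoplanes} if:

\smallskip
(i) {\em (rectifiability)} for every $t\in\nn$, each $S\in\cals$ meets
$O(t^2)$ cubes of the $t$-grid of $Q$;

\smallskip
(ii) the sets $S\cap S'$, for distinct $S,S'\in\cals$, form a type $r$
family of pseudolines, which we denote by $\calv$.
\end{definition}

A {\em defining $(r+1)$-tuple} for $S\in\cals$ is a set of $r+1$ points
of $P\cap S$ that is not contained in any other member of $\cals$.

\begin{theorem}\label{surf-thm}
Let $r\geq 2$, let $P\subset\rr^3$ be a homogeneous set of $N$ points,
and let $\cals$ be a type $r$ family of pseudoplanes, each of which has
a defining $(r+1)$-tuple. Then:

\smallskip
(i) no member of $\cals$ is $k$-rich if $k\geq CN^{2/3}$, where $C$ is a
sufficiently large constant;

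\smallskip
(ii) for every $k\geq 1$, the number of $k$-rich members of $\cals$ is
$$O\big(N^{r+1}/k^{3r/2+1}\big).$$
\end{theorem}

This is Theorem 1.5 of \cite{LS}, except that the bound there has an
additional factor $(\log N\log k)^{3r/2+2}$.

\medskip

{\bf Remark.} We have made explicit three conventions that are used in
the proof in \cite[Section 4]{LS}. First, defining tuples consist of
points of $P$, as in Lemma 4.1 there. Second, $r\geq 2$: the last step
of that proof needs the exponent $3r-6$ to be non-negative. Third,
pseudolines are rectifiable in the subcubes of $Q$. The definition in
\cite{LS} speaks only of ``the enclosing cube'', but Case 2 of the proof
applies the pseudoline theorem with a dyadic subcube in that role. Thus
we assume nothing beyond what the original proof assumes. The first
convention is needed because arbitrarily many planes can share a rich
line. Proposition \ref{necessary} shows that the theorem, even with
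logarithmic factors, is false without either of the other two.

\medskip

Let us compare Theorem \ref{surf-thm} with what is known for ordinary
planes, where $r=2$ and the bound reads $O(N^3/k^4)$. An arbitrary set
of $N$ points spans $O(N^3/k^3+N^2/k)$ planes that are $k$-rich
\cite{AA}. This improves to $O(N^3/k^4+N^2/k^2)$ if one counts only
planes in which no line carries more than a suitable fixed fraction of
the points \cite{ET}. For homogeneous sets and ordinary planes, the
bound $O(N^3/k^4)$ is due to Solymosi and T\'oth \cite[Section 2]{ST},
who use Beck's theorem and induction on the dimension.

Our argument is closest to those of \cite{LS} and \cite{ST}. Counting
tuples that lie in a common grid cell goes back at least to \cite{SV}.
The use of nested dyadic grids, and the fact that a curve and a point
off it determine the surface, are taken from \cite{LS} and \cite{ST}.
The idea of gaining from the many possible choices of this last point
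appears, for flats, in \cite{ST}.

The simplification comes from the way the incidences are sorted. In
\cite{LS} they are sorted by the scale at which defining tuples
disappear. Four rounds of pigeonholing and a separate incidence theorem
for pseudolines then complete the proof. We sort them by the scale at
which the surface runs out of points, and need neither of these tools.
The points of a surface that belong to a given scale are automatically
well separated, so a pseudoline can contain only a few of them. Hence a
larger cell either has few such points, or has many that lie off any
given pseudoline and so complete defining tuples. Both alternatives are
easy to count, and the sum over all scales is a geometric series.

Section \ref{examples} contains examples showing that the bound is sharp
and that the conventions above are necessary. Theorem \ref{surf-thm} is
proved in Section \ref{sec-surfaces}, which is independent of Section
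\ref{examples} and uses no outside results.

\section{Finite sets as pseudoflats}\label{examples}

The definitions allow pseudoplanes to be finite sets. This lets us build
examples from the standard fact that two distinct polynomials of degree
at most $d$ over a field agree at no more than $d$ points.

\begin{proposition}\label{sharp}
Let $r\geq 2$, and let $u,b$ be powers of $2$ with $r+1\leq u^2\leq b^3$.
Put $N=(ub)^3$ and $k=u^2$. Then there are $P$ and $\cals$ as in Theorem
\ref{surf-thm} such that $\cals$ has $N^{r+1}/k^{3r/2+1}$ members, all
$k$-rich.
\end{proposition}

\begin{proposition}\label{necessary}
The bound in Theorem \ref{surf-thm}(ii) fails by a power of $N$:

\smallskip
(i) for $r=1$;

\smallskip
(ii) for $r=2$, if Definition \ref{def-pseudolines}(i) is required only
for $Q'=Q$.
\end{proposition}

In all the examples $a$ is a power of $2$, and $P$ consists of the
centres of the $N=a^3$ cubes of the $a$-grid of $Q$. When $Q$ is divided
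into congruent cubical {\em blocks}, a {\em layer} is the set of all
blocks at one height.

\medskip

{\it Proof of Proposition \ref{sharp}.}
Let $a=ub$ and $q=b^3$, and divide $Q$ into $u^3$ blocks of side $b$.
Label the $q$ points in each block by the elements of $\ff_q$, and give
the $u^2$ blocks in each layer distinct labels from $\ff_q$. For each
layer and each polynomial $f$ over $\ff_q$ of degree at most $r$, form a
set $S$ by taking the point labelled $f(\xi)$ from every block $\xi$ of
the layer. This gives $uq^{r+1}=N^{r+1}/k^{3r/2+1}$ sets of size $k$.

Two of these sets share at most $r$ points. Hence their intersections
form a type $r$ family of pseudolines, and any $r+1$ points of $S$ are
defining. Finally, $S$ meets $O(t^2)$ cubes of the $t$-grid: for
$t\leq u$ because it lies in one layer, and for $t>u$ because it has
only $u^2$ points.
\qed

\medskip

{\it Proof of Proposition \ref{necessary}.}
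(i) Take all sets $L\cup\{x\}$, where $L$ is a vertical column of $P$ in
the left half of $Q$ and $x$ is a point of $P$ in the right half. Their
non-empty intersections are the columns $L$ and the singletons $\{x\}$,
which are rectifiable and pairwise disjoint. A point of $L$ together
with $x$ is a defining pair. We thus have $a^5/4$ pseudoplanes of type
$1$ that are $a$-rich, whereas $N^2/a^{5/2}=a^{7/2}$.

(ii) Let $v$ be a power of $2$, $a=v^5$ and $q=v^4$. Divide $Q$ into
blocks of side $v^3$, so that there are $v^2$ layers of $q$ blocks each.
Split the points in each block into $q$ {\em combs}, according to their
third coordinate and their second coordinate modulo $v$. A comb consists
of $v^2$ parallel rows of $v^3$ points. Label the blocks in each layer,
and the combs in each block, by the elements of $\ff_q$. For each layer
and each polynomial $f$ of degree at most $1$, let $S$ be the union of
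the combs labelled $f(\xi)$ in the blocks $\xi$ of the layer. There are
$v^{10}$ such sets, each with $k=v^9$ points, whereas $N^3/k^4=v^9$.

Two of these sets are disjoint or intersect in one comb, and different
combs are disjoint. Any triple in $S$ that meets two blocks is defining.
It remains to count cubes in the $t$-grid of $Q$. A comb lies in a
horizontal square of side $a/v^2$, so it meets $O(1+t^2/v^4)$ cubes. This
is $O(t)$ for $t\leq v^4$. It also lies on $v^2$ segments of length
$a/v^2$, so it meets $O(v^2+t)$ cubes, which is $O(t)$ for $t>v^4$. The
set $S$ meets $O(t^2)$ cubes: for $t\leq v^2$ because it lies in one
layer, and for $t>v^2$ by the first estimate applied to its $v^4$ combs.
\qed

\section{Proof of Theorem \ref{surf-thm}}\label{sec-surfaces}

For (i), observe that $S$ meets $O(a^2)$ cubes of the
$\lceil a\rceil$-grid of $Q$, each containing $O(1)$ points of $P$. Hence
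$|P\cap S|=O(N^{2/3})$.

We turn to (ii). Let $X=|\cals|$. Since each member of $\cals$ has its
own defining tuple, $X\leq N^{r+1}$. An {\em incidence} is a pair $(x,S)$
with $S\in\cals$ and $x\in P\cap S$. We will show that the number $I$ of
incidences satisfies
\begin{equation}\label{main}
I\leq C_0\Big(4^mX+\frac{N^{r+1}}{8^{rm}}\Big)
\qquad\hbox{for every integer }m\geq 0,
\end{equation}
for some constant $C_0$.

This implies (ii). Indeed, the hypotheses pass to subfamilies, so we may
assume that all members of $\cals$ are $k$-rich, and then $kX\leq I$. If
$k<2C_0$, the bound $X\leq N^{r+1}$ is enough. Otherwise, choose $m$ with
$2C_04^m\leq k<8C_04^m$. Then (\ref{main}) gives
$kX/2\leq C_0N^{r+1}/8^{rm}=O(N^{r+1}/k^{3r/2})$, which is (ii).

\medskip

Fix a constant $K\geq r$ that exceeds both rectifiability constants and
the number of points of $P$ in any unit cube. For $j\geq 0$, the
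{\em $j$-cells} are the cubes of the $2^j$-grid of $Q$, taken half-open
so that they are disjoint. We write $Q_j(x)$ for the $j$-cell containing
$x$.

The {\em depth} of an incidence $(x,S)$ is the largest $j$ such that
$Q_j(x)$ contains at least $K$ points of $P\cap S$, or $-1$ if there is
no such $j$. It is finite, because a cell with $K$ points of $P$ has side
greater than $1$.

For each incidence $(x,S)$ of depth $j\geq 0$, fix a set $T=T(x,S)$ of
$r$ points of $P\cap S\cap Q_j(x)$, one of which is $x$. At most one
member of $\calv$ contains $T$. Let $V(x,S)$ be that member if it exists,
and let $V(x,S)=T$ otherwise. The points of $(P\cap S)\setminus V(x,S)$
will be called the {\em witnesses} of $(x,S)$.

There is always at least one witness. Indeed, a defining tuple for $S$
is too large to lie in $T$, and it cannot lie in a member of $\calv$, as
it would then lie in two members of $\cals$.

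\begin{lemma}\label{count}
Let $0\leq i\leq j$. The number of triples $(x,S,z)$, where $(x,S)$ is
an incidence of depth at least $j$ and $z\in Q_i(x)$ is one of its
witnesses, is $O(N^{r+1}/8^{(r-1)j+i})$.
\end{lemma}

{\it Proof.}
The set $T=T(x,S)$ and the point $z$ determine $S$. For if $S'\neq S$
also contained them, then $S\cap S'$ would be the member of $\calv$
containing $T$, and we would have $z\in V(x,S)$. It therefore suffices
to count the choices of $x$, $T$ and $z$.

There are at most $N$ choices of $x$. The cells $Q_j(x)$ and $Q_i(x)$
contain at least $K$ points of $P$, so their sides exceed $1$. By
homogeneity, they contain $O(N/8^j)$ and $O(N/8^i)$ points of $P$,
respectively. The other $r-1$ points of $T$ lie in the first cell, and
$z$ lies in the second.
\qed

\medskip

We now prove (\ref{main}) by counting the incidences according to depth.

\medskip

{\bf Case 1: depth less than $m$.} For such an incidence, $Q_m(x)$
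contains fewer than $K$ points of $P\cap S$. Each $S$ meets at most
$K4^m$ of the $m$-cells, so there are $O(4^mX)$ such incidences.

\medskip

{\bf Case 2: depth at least $2m$.} Each of these incidences has a
witness. By Lemma \ref{count} with $i=0$ and $j=2m$, their number is
$O(N^{r+1}/8^{2(r-1)m})$. This is $O(N^{r+1}/8^{rm})$, since $r\geq 2$.

\medskip

{\bf Case 3: depth $j$, where $m\leq j<2m$.} Let $P_j(S)$ be the set of
points $x\in P\cap S$ for which $(x,S)$ has depth $j$. Let $i$ be an
integer with $0\leq i\leq j$, to be chosen below.

By the definition of depth, every $(j+1)$-cell contains fewer than $K$
points of $P_j(S)$. For $x\in P_j(S)$, the set $V(x,S)$ meets at most
$K2^{j+1-i}$ of the $(j+1)$-cells inside $Q_i(x)$, either by
rectifiability or because it has only $r$ points. Therefore
\begin{equation}\label{curve}
|V(x,S)\cap P_j(S)\cap Q_i(x)|\leq 2K^2\,2^{j-i}.
\end{equation}

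Call the incidence $(x,S)$ {\em crowded} if $Q_i(x)$ contains at least
$3K^2\,2^{j-i}$ points of $P_j(S)$. Each $S$ meets at most $K4^i$ of the
$i$-cells, so it has $O(4^i\cdot 2^{j-i})=O(2^{i+j})$ incidences of depth
$j$ that are not crowded. By (\ref{curve}), a crowded incidence has at
least $2^{j-i}$ witnesses in $Q_i(x)$, so we may bound the number of
crowded incidences by dividing the estimate of Lemma \ref{count} by
$2^{j-i}$. Altogether, the number of incidences of depth $j$ is
\begin{equation}\label{depth-j}
O\Big(2^{i+j}X+\frac{N^{r+1}}{2^{(3r-2)j+2i}}\Big).
\end{equation}

Let $i$ be the least non-negative integer with $2i+3j\geq 5m$. Since
$j\geq m$, we have $i\leq m\leq j$. Moreover,
$$2^{i+j}\leq 2^j+2^{(5m-j+1)/2},$$
and, using $r\geq 2$,
$$(3r-2)j+2i\geq 3rm+(3r-5)(j-m)\geq 3rm+(j-m).$$
Summing these geometric series over $m\leq j<2m$, we see that the total
of (\ref{depth-j}) is $O(4^mX+N^{r+1}/8^{rm})$.

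\medskip

The three cases together give (\ref{main}), and the theorem follows.
\qed

\end{document}
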